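\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\rar}{\rightarrow}
\newcommand{\strc}{\mathcal{O}}
\newcommand{\rw}{\text{RW}}
\newcommand{\tr}{\text{Tr}}
\newcommand{\hh}{\text{H}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\gh}{\mathcal A}
\newcommand{\cg}{\mathcal G}
\newcommand{\cl}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\title[Integrality of Rozansky-Witten invariants]{Integrality of the Rozansky-Witten
invariants of the known hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper proves that every Rozansky-Witten invariant of a compact hyperk\"ahler
manifold of known deformation type is an integer. For the two infinite series, the
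proof uses the Atiyah class of a Hilbert scheme of points in mixed characteristic.
For O'Grady's two types, all the invariants are computed. Up to scale, they are the
weights of the exceptional series of Lie algebras at the dimensions $-12$ and $-32$.
For a hyperk\"ahler manifold of arbitrary type we obtain integrality only at places
of good reduction.
\end{abstract}

\section*{Introduction}

Our aim in this paper is to study the arithmetic nature of the invariants introduced
by Rozansky and Witten [1]. They attach a real number $b_\Gamma(X)$ to a compact
hyperk\"ahler manifold $X$ of complex dimension $2n$ and an oriented trivalent graph
$\Gamma$ with $2n$ vertices. This number is a curvature integral, and its definition
gives no reason for it to be an integer. Nevertheless, the values tabulated in
Sawon's thesis [2] are integers. The integrality problem asks whether this is always
so.

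The closest earlier work is that of Hitchin and Sawon [3], Sawon [2] and
Nieper-Wi{\ss}kirchen [4]. They showed that the Chern numbers of $X$ are
combinations of Rozansky-Witten invariants, and inverted these relations as far as
possible. In this way Sawon computed all the invariants of Hilbert schemes of K3
surfaces and of generalized Kummer varieties for $n \leq 4$. Nieper-Wi{\ss}kirchen
treated both series for all $n$, for those combinations of graphs that lie in the
algebra generated by closures of products of wheels. Inverting the relations
introduces denominators. For instance, the invariant of the triangular prism is, up
to sign, $\frac{1}{35}\int_X 6!\,\text{ch}_6(T_X)$.

The main result (Theorem 1) of this paper settles the integrality problem, for all
graphs and in all dimensions, for every known deformation type. The starting point is
Kapranov's description [5] of $b_\Gamma(X)$ by the Atiyah class of the tangent bundle.
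This description involves no denominators, and it makes sense over any ring. It shows
that $b_\Gamma(X)$ is integral at every place where some deformation of $X$ has good
reduction (Theorem 2). This suffices for Hilbert schemes of K3 surfaces. For
generalized Kummer varieties we apply the same idea to the whole Hilbert scheme of an
abelian surface. For O'Grady's manifolds we compute the invariants outright, using a
result of Beckmann and Song [6] on their Chern classes and the quartic relation of the
exceptional series of Lie algebras (Cvitanovi\'c [7], Deligne [8]).

We do not solve the problem for hyperk\"ahler manifolds of unknown type. For these,
Theorem 2 and Corollary 1 are all that we prove.

\subsection*{The layout of this paper}

Section 1 fixes notation, recalls the facts that we quote about Rozansky-Witten
invariants, and states Theorems 1 and 2. It also derives a congruence between Chern
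numbers from Theorem 2.

Section 2 proves Theorem 2 and constructs the models of Hilbert schemes that we need.

Section 3 concerns graphs with at most ten vertices. Its key result is Lemma 2, which
controls the denominators of the weights of the exceptional series.

Section 4 identifies the invariants of O'Grady's manifolds with these weights.

Section 5 assembles the proof of Theorem 1.

\section{The main theorem and a congruence for Chern numbers}

\subsection*{Notation and conventions}

A \emph{hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold $X$
such that $\hh^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$. Its complex
dimension is $2n$. The \emph{known types} are the deformation types
$\text{K3}^{[n]}$ and $\text{Kum}_n$ of Beauville [9], and O'Grady's types OG6 and
OG10. The letter $\tau$ denotes a field automorphism of $\CC$.

A \emph{graph} is a finite trivalent graph with a cyclic order of the half-edges at
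each vertex. Its \emph{degree} is half the number of its vertices. We denote by $\gh$
the $\QQ$-vector space spanned by graphs, modulo the AS and IHX relations. Under
disjoint union, $\gh$ is the symmetric algebra of $\oplus_{k\geq1}\cg_k$, where
$\cg_k$ is spanned by the connected graphs of degree $k$.

The wheel $w_{2k}$ is a circle with $2k$ legs attached. If $P$ is a disjoint union of
wheels, its \emph{closure} $\cl{P}\in\gh$ is the sum over all ways of joining the legs
of $P$ in pairs. The necklace $\Theta_k$ is obtained by joining $k$ copies of $w_2$ in
a cycle. We write $\Theta$ for $\Theta_1$.

\subsection{The invariants}

Let $R$ be a noetherian subring of $\CC$. By a \emph{symplectic $R$-scheme} we mean a
smooth proper $R$-scheme $Y$ with a relative $2$-form $\sigma$ which induces an
isomorphism $T_{Y/R}\simeq\Omega_{Y/R}$. This isomorphism turns the Atiyah class of
$T_{Y/R}$ into an element
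$$\text{At}\in\hh^1(Y,\Omega_{Y/R}^{\otimes3}).$$

Let $\Gamma$ have degree $k$. Choose an order of its vertices and directions of its
edges which represent its orientation as in [5], and number the half-edges at each
vertex. We make these choices once for each $\Gamma$. Put a copy of $\text{At}$ at each
vertex, take the cup product, and contract with $\sigma^{-1}$ along each edge. The
result is a class
$$\rw_\Gamma(Y,\sigma)\in\hh^{2k}(Y,\strc_Y).$$

Suppose that $Y$ has relative dimension $2n$. The Pfaffian $\sigma^n/n!$ is a section
of $\Omega_{Y/R}^{2n}$, since it is a polynomial with integer coefficients in the
entries of $\sigma$. Let
$\tr:\hh^{2n}(Y,\Omega^{2n}_{Y/R})\rar R$ be Grothendieck's trace. It commutes with
base change, and over $\CC$ it equals $\pm(2\pi i)^{-2n}\int_Y$ (see [10]). For
$\Gamma$ of degree $n$, set
\begin{equation}\label{def}
b_\Gamma(Y)=\tr\Big(\rw_\Gamma(Y,\sigma)\cdot\frac{\sigma^n}{n!}\Big)\in R .
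\end{equation}
Replacing $\sigma$ by $\lambda\sigma$ multiplies $\rw_\Gamma$ by $\lambda^{-n}$, and so
does not change $b_\Gamma(Y)$.

For a hyperk\"ahler manifold $X$ the same formula, with the integral as trace, gives
the Rozansky-Witten invariant [5]. The normalization is that of [2] and [3], up to a
sign depending only on $n$. Thus $b_\Theta=\pm48$ for a K3 surface. We use three facts
from [2], [3], [4] and [5].

\smallskip
\noindent\textbf{(F1)} The map $\Gamma\mapsto\rw_\Gamma(X,\sigma)$ is a homomorphism of
graded algebras from $\gh$ to $\oplus_k\hh^{2k}(X,\strc_X)$.

\smallskip
\noindent\textbf{(F2)} The number $b_\Gamma(X)$ is real and depends only on the
deformation type of $X$.

\smallskip
\noindent\textbf{(F3)} There are classes $\gamma_j=\pm(2j)!\,\text{ch}_{2j}(T_X)$ in
$\hh^{2j}(X,\Omega_X^{2j})$, with signs fixed by the conventions, such that for
$k=k_1+\dots+k_r\leq n$,
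$$\rw_{\cl{w_{2k_1}\cdots w_{2k_r}}}(X,\sigma)\cdot\frac{\sigma^n}{n!}
=\gamma_{k_1}\cdots\gamma_{k_r}\cdot\frac{\sigma^{n-k}}{(n-k)!}.$$

\subsection{The main theorem}

In Section 3 we attach a rational function $e_\Gamma(D)\in\QQ(D)$ to each graph of
degree at most $5$. It is the weight of $\Gamma$ for the member of dimension $D$ of the
exceptional series.

\begin{thm}
Let $X$ be a hyperk\"ahler manifold of known type and of dimension $2n$. Then
$b_\Gamma(X)$ is an integer for every graph $\Gamma$ of degree $n$. Moreover:

1. If $X$ is of type $\text{\rm Kum}_n$, then $b_\Gamma(X)$ is divisible by $n+1$.

2. If $X$ is of type {\rm OG6}, then $b_\Gamma(X)=\pm2^8\,e_\Gamma(-12)$.

3. If $X$ is of type {\rm OG10}, then $b_\Gamma(X)=\pm3^5\,e_\Gamma(-32)$.

\noindent The signs in Parts 2 and 3 do not depend on $\Gamma$.
\end{thm}

Without any hypothesis on the type of $X$ we have the following.

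\begin{thm}
Let $X$ be a hyperk\"ahler manifold of dimension $2n$ and let $\Gamma$ have degree $n$.

1. The number $b_\Gamma(X)$ is a totally real algebraic number.

2. Let $R\subset\CC$ be a discrete valuation ring. If there is a symplectic $R$-scheme
$Y$ with $Y_\CC$ deformation equivalent to $X$, then $b_\Gamma(X)\in R$.
\end{thm}

\subsection{A congruence in dimension six}

Integrality imposes conditions on Chern numbers. Here is one instance.

\begin{cor}
Let $X$ be a hyperk\"ahler sixfold which satisfies the hypothesis of Part 2 of
Theorem 2 for a ring $R$ of residue characteristic $5$. Then
$$\int_Xc_2^3\equiv\int_Xc_6 \pmod 5 .$$
\end{cor}

\begin{proof}
One has $\cl{w_6}=\frac{35}{4}\Theta_3$ in $\gh$ (see [2]). By (F3),
$$\tfrac{35}{4}\,b_{\Theta_3}(X)=\pm2\int_X(c_2^3-3c_2c_4+3c_6).$$
By Theorem 2 the integral on the right is divisible by $5$. The Riemann-Roch formula
for $\chi(X,\strc_X)=4$ reads
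$$\int_X(10c_2^3-9c_2c_4+2c_6)=4\cdot60480 .$$
Hence $\int_Xc_2c_4\equiv-2\int_Xc_6\pmod5$. The two congruences give the corollary.
\end{proof}

\subsection*{Remark 1} The Atiyah class of a product is the sum of the Atiyah classes
of the factors. So $b_\Gamma(X\times X')$ is a sum of terms
$\pm b_{\Gamma'}(X)b_{\Gamma''}(X')$, one for each decomposition
$\Gamma=\Gamma'\sqcup\Gamma''$ into graphs of the appropriate degrees. The integrality
in Theorem 1 therefore extends to products of manifolds of known type.

\section{The Atiyah class in mixed characteristic}

\subsection{Base change}

\begin{prop}
Let $Y$ be a symplectic $R$-scheme and let $\iota:R\rar\CC$ be an injective ring
homomorphism. Then $\rw_\Gamma(Y\otimes_\iota\CC)$ is the base change of
$\rw_\Gamma(Y)$. If the number of vertices of $\Gamma$ is the relative dimension of
$Y$, then
$$b_\Gamma(Y\otimes_\iota\CC)=\iota(b_\Gamma(Y)).$$
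\end{prop}

\begin{proof}
The Atiyah class is the extension class of the sequence of first order jets of
$T_{Y/R}$. This is a sequence of locally free sheaves whose formation commutes with
base change. Cup products, contractions, the Pfaffian and the trace commute with base
change as well.
\end{proof}

\subsection*{Proof of Theorem 2}

\begin{proof}
Part 2 follows from Proposition 1 and (F2).

For Part 1 we may assume by (F2) that $X$ is projective, since every hyperk\"ahler
manifold has projective deformations [11]. By Proposition 1 with $R=\CC$,
\begin{equation}\label{gal}
\tau(b_\Gamma(X))=b_\Gamma(X^\tau).
\end{equation}
The conjugate variety $X^\tau$ has a symplectic form which spans its space of
$2$-forms, and it has no non-trivial connected \'etale covers. By the decomposition
theorem [9] it is hyperk\"ahler. Smooth projective varieties fall into countably many
deformation types. So by \eqref{gal} and (F2), the orbit of $b_\Gamma(X)$ under the
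automorphisms of $\CC$ is a countable set of real numbers. The orbit of a
transcendental number is uncountable. Hence $b_\Gamma(X)$ is algebraic, and all its
conjugates are real.
\end{proof}

\subsection{Hilbert schemes of points}

Let $p$ be a prime. Let $R_p$ be the ring of Witt vectors of $\bar{\mathbb F}_p$, with
a fixed embedding in $\CC$. Note that $\QQ\cap R_p=\ZZ_{(p)}$. The following
proposition needs no restriction on $p$. In particular $p$ may be smaller than $m$.

\begin{prop}
Let $(S,\omega)$ be a projective symplectic $R_p$-scheme of relative dimension $2$
with geometrically connected fibres. Let $H=\text{\rm Hilb}^m(S/R_p)$. Then $H$ is a
symplectic $R_p$-scheme, for a form $\sigma$ which is given by
$\sum_i\text{\rm pr}_i^*\omega$ on the locus of $m$ distinct points.
\end{prop}

\begin{proof}
By Fogarty [12], $H$ is smooth and projective over $R_p$ of relative dimension $2m$,
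with geometrically irreducible fibres. Let $H^\circ\subset H$ be the locus of $m$
distinct points. It is the quotient of the complement of the diagonals in $S^m$ by a
free action of the symmetric group. So $\sum_i\text{pr}_i^*\omega$ descends to a
non-degenerate form on $H^\circ$. By Beauville [9], this form extends to a
non-degenerate form on the generic fibre $H_\eta$.

The special fibre of $H$ is irreducible and meets $H^\circ$. Hence the complement of
$H^\circ\cup H_\eta$ has codimension at least $2$ in the regular scheme $H$. The form
therefore extends to a section $\sigma$ of the locally free sheaf $\Omega^2_{H/R_p}$.
Its Pfaffian is a section of a line bundle with no zeros in codimension $1$. So the
Pfaffian vanishes nowhere, and $\sigma$ is non-degenerate.
\end{proof}

A generalized Kummer variety is a fibre of the summation map on the Hilbert scheme of
$m$ points on an abelian surface. This fibre can be singular in characteristics
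dividing $m$ (see Schr\"oer [13] for $m=2$). We avoid the difficulty by working on the
Hilbert scheme itself.

\begin{prop}
Let $K$ be of type $\text{\rm Kum}_n$ and let $\Gamma$ have degree $n$. Then
$b_\Gamma(K)\in(n+1)R_p$ for every prime $p$.
\end{prop}

\begin{proof}
Put $m=n+1$. Let $A$ be the square of an elliptic curve over $R_p$. Choose a generator
$\omega$ of $\hh^0(A,\Omega^2_{A/R_p})$, and choose $\eta\in\hh^2(A,\strc_A)$ with
$\tr(\eta\,\omega)=1$. Let $(H,\sigma)$ be as in Proposition 2, with $S=A$. The
summation map on the generic fibre extends to a morphism $s:H\rar A$, because $H$ is
smooth over $R_p$ and $A$ is a N\'eron model. Consider
\begin{equation}\label{aux}
I=\tr\Big(s^*\eta\cdot\rw_\Gamma(H,\sigma)\cdot\frac{\sigma^m}{m!}\Big)\in R_p .
\end{equation}

We compute $I$ after base change to $\CC$. By (F2) we may take $K=s^{-1}(0)\subset
H_\CC$. Let $\sigma_K$ be the restriction of $\sigma$. Translation of subschemes gives
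an \'etale cover $\nu:A_\CC\times K\rar H_\CC$ of degree $m^4$. The composite
$s\circ\nu$ is the projection to $A_\CC$ followed by multiplication by $m$. Since $K$
has no holomorphic $1$-forms, $\nu^*\sigma$ has no mixed term. Thus
$$\nu^*s^*\eta=m^2\eta,\qquad \nu^*\sigma=m\,\omega+\sigma_K .$$
The Atiyah class of $A_\CC$ vanishes, so $\nu^*\rw_\Gamma(H_\CC,\sigma)$ is the
pull-back of $\rw_\Gamma(K,\sigma_K)$. The class in \eqref{aux} therefore pulls back to
$$m^3\,\eta\,\omega\cdot\rw_\Gamma(K,\sigma_K)\cdot\frac{\sigma_K^n}{n!}.$$
Taking traces gives $m^4I=\pm m^3b_\Gamma(K)$. Hence $b_\Gamma(K)=\pm mI$.
\end{proof}

\section{Graphs of degree at most five}

We use the following facts about $\gh$, for which see Chmutov, Duzhin and Kaishev
[14]. Inserting a \emph{bubble} (a copy of $w_2$) in an edge of a connected graph gives
a linear map $\cg_k\rar\cg_{k+1}$ which does not depend on the edge. Replacing a vertex
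by a triangle gives one half of this map. Finally,
\begin{equation}\label{dims}
\dim\cg_k=1,\,1,\,1,\,2,\,2\qquad\text{for }k=1,\dots,5 .
\end{equation}

\subsection{Some closures}

Let $C_4$ be the average of the $24$ graphs obtained by joining the legs of one copy of
$w_4$ to the legs of another. Let $C_5$ be $C_4$ with a bubble inserted.

\begin{prop}
The following identities hold in $\gh$:
\begin{align}
\sum_{k\geq0}\cl{w_2^k}\frac{z^k}{k!}
 &=\exp\Big(\sum_{k\geq1}\frac{2^{k-1}}{k}\Theta_kz^k\Big),\label{i1}\\
\cl{w_4}&=\tfrac52\Theta_2,\label{i2}\\
\cl{w_4^2}&=\tfrac{25}{4}\Theta_2^2+50\,\Theta_4+24\,C_4,\label{i3}\\
\cl{w_2w_4^2}&=\Theta\,\cl{w_4^2}
 +8\big(\tfrac{25}{4}\Theta_2\Theta_3+50\,\Theta_5+24\,C_5\big).\label{i4}
\end{align}
\end{prop}

\begin{proof}
Every connected component of a term of $\cl{w_2^k}$ is a necklace. There are
$2^{k-1}(k-1)!$ ways of joining $k$ labelled copies of $w_2$ into one necklace. The
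exponential formula now gives \eqref{i1}.

Joining two adjacent legs of $w_4$ produces a bubble. Joining two opposite legs
produces a triangle, which is half a bubble. The three terms of $\cl{w_4}$ are
therefore $\Theta_2$, $\Theta_2$ and $\frac12\Theta_2$. This is \eqref{i2}.

In a term of $\cl{w_4^2}$ the two wheels are joined by $0$, $2$ or $4$ edges. The first
case contributes $\cl{w_4}^2$ and the last contributes $24C_4$. In the middle case one
pair of legs is joined within each wheel. There are four adjacent pairs and two
opposite pairs, so each wheel contributes $5$ times a copy of $w_2$ with a bubble. The
remaining legs can be joined in two ways. The total is $50\,\Theta_4$, and \eqref{i3}
follows.

In a term of $\cl{w_2w_4^2}$, either the two legs of $w_2$ are joined to each other, or
$w_2$ is inserted in one of two ways in one of the four joining edges of a term of
$\cl{w_4^2}$. This gives \eqref{i4}.
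\end{proof}

By a \emph{character in degrees at most $N$} we mean a $\QQ$-linear map $\varphi$ from
the part of $\gh$ of degree at most $N$ to $\CC$, with $\varphi(1)=1$, which is
multiplicative in this range of degrees.

\begin{lem}
Let $\varphi$ be a character in degrees at most $N$, where $N=3$ or $N=5$. Suppose that
there are numbers $u\neq0$ and $D\neq0,-2$ such that
\begin{equation}\label{h1}
\varphi(\cl{w_2^k})=u^kD(D+2)\cdots(D+2k-2)\qquad(1\leq k\leq N).
\end{equation}
Then $\varphi(\Theta_k)=Du^k$ for $k\leq N$. Suppose further that $N=5$ and that there
is a number $\mu$ with
\begin{equation}\label{h2}
\varphi(\cl{w_2^iw_4^j})=\mu^j\varphi(\cl{w_2^{i+2j}})\qquad(i+2j\leq5).
\end{equation}
Then
$$\mu=\frac{5}{2(D+2)},\qquad \varphi(C_k)=\frac{25\,D\,u^k}{12(D+2)}\quad(k=4,5).$$
\end{lem}

\begin{proof}
By \eqref{h1}, $\varphi$ takes the left side of \eqref{i1} to $(1-2uz)^{-D/2}$ modulo
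$z^{N+1}$. Taking logarithms gives $\varphi(\Theta_k)=Du^k$.

By \eqref{i2} and \eqref{h2} we have $\frac52Du^2=\mu u^2D(D+2)$, which determines
$\mu$. It follows that
$$\varphi(\cl{w_4^2})=\frac{25}{4}u^4\,\frac{D(D+4)(D+6)}{D+2}
=u^4\Big(\frac{25}{4}D^2+50D+\frac{50D}{D+2}\Big).$$
Comparison with \eqref{i3} gives $\varphi(C_4)$. Finally, \eqref{h1} and \eqref{h2} give
$\varphi(\cl{w_2w_4^2})=u(D+8)\,\varphi(\cl{w_4^2})$. So $\varphi$ takes the bracket in
\eqref{i4} to $u\,\varphi(\cl{w_4^2})$. Hence $\varphi(C_5)=u\,\varphi(C_4)$.
\end{proof}

\subsection{The exceptional series}

Let $\mathfrak g$ be one of the seven simple Lie algebras
\begin{equation}\label{list}
\mathfrak{sl}_2,\quad\mathfrak{sl}_3,\quad G_2,\quad F_4,\quad E_6,\quad E_7,\quad E_8 .
\end{equation}
Let $\chi_{\mathfrak g}$ be its weight system. We normalize the invariant form so that
$w_2$ corresponds to the polynomial $(x,x)$ on $\mathfrak g$. The closure of a diagram
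corresponds to the Gaussian average of the associated polynomial. So
$\chi_{\mathfrak g}$ satisfies \eqref{h1} with $u=1$ and $D=\dim\mathfrak g$.

None of these Lie algebras has a basic invariant of degree $4$. So $w_4$ corresponds to
$\mu(x,x)^2$ for some $\mu$, and \eqref{h2} holds. By Lemma 1, the ratio
$\chi_{\mathfrak g}(C_k)/\chi_{\mathfrak g}(\Theta_k)$ varies with $\mathfrak g$.
Together with \eqref{dims}, this shows that $\Theta_1,\dots,\Theta_5,C_4,C_5$ form a
basis of $\cg_1\oplus\dots\oplus\cg_5$.

\subsection*{Definition} Let $\Gamma\mapsto e_\Gamma(D)\in\QQ(D)$ be the linear and
multiplicative map, defined in degrees at most $5$, such that
$$e_{\Theta_k}(D)=D,\qquad e_{C_4}(D)=e_{C_5}(D)=\frac{25\,D}{12(D+2)}.$$
In the rest of this section we allow a graph to have components which are circles
without vertices. A circle has degree $0$ and is given the value $D$.

\medskip
By Lemma 1, $e_\Gamma(\dim\mathfrak g)=\chi_{\mathfrak g}(\Gamma)$ for every
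$\mathfrak g$ in \eqref{list}. The next proposition records the usual reduction rules
of the exceptional series ([7], [8]). We prove it because we need these rules at values
of $D$ for which there is no Lie algebra.

\begin{prop}
Let $\Gamma$ be a connected graph of degree $k$, with $1\leq k\leq5$, whose shortest
cycle has length $l$.

1. If $l=1$, then $e_\Gamma=0$.

2. If $l=2$, then $e_\Gamma=\pm e_{\Gamma'}$.

3. If $l=3$, then $e_\Gamma=\pm\frac12e_{\Gamma'}$.

4. If $l=4$, then
$$e_\Gamma=\pm\tfrac16e_{\Gamma'}\pm\tfrac16e_{\Gamma''}
+\frac{5}{6(D+2)}\big(\pm e_{\Gamma_1}\pm e_{\Gamma_2}\pm e_{\Gamma_3}\big).$$
Here $\Gamma'$ and $\Gamma''$ are non-empty graphs of degree $k-1$, and the $\Gamma_i$
are non-empty graphs of degree $k-2$.
\end{prop}

\begin{proof}
Part 1 follows from the AS relation.

{\it Step 1: The rules hold for $\chi_{\mathfrak g}$.} A bubble acts on $\mathfrak g$
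as the identity, and a triangle is half a bubble. This gives Parts 2 and 3, where
$\Gamma'$ is obtained by deleting the bubble or by contracting the triangle.

Now let $\Gamma$ contain a square. Let $S_1=\pm\Gamma$, $S_2$ and $S_3$ be the graphs
obtained by attaching a wheel $w_4$ to the four outgoing edges in the three possible
ways. By IHX, $S_1-S_2$ and $S_1-S_3$ are, up to sign, graphs containing a triangle.
Let $\Gamma'$ and $\Gamma''$ be obtained by contracting these triangles. We have
$$S_1=\tfrac13(S_1-S_2)+\tfrac13(S_1-S_3)+\tfrac13(S_1+S_2+S_3).$$
In the last term the square is replaced by the symmetric tensor which polarizes
$\mu(x,x)^2$. This tensor is $\mu/3$ times the sum of the three ways of joining the
four outgoing edges in pairs. These three ways give $\Gamma_1$, $\Gamma_2$ and
$\Gamma_3$. Since $\mu/3=5/(6(D+2))$, Part 4 holds for $\chi_{\mathfrak g}$. None of
the graphs or signs depends on $\mathfrak g$.

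{\it Step 2: Interpolation.} Each component of $\Gamma_i$ contains one of the two new
arcs. So every graph occurring in Step 1 has at most two components, and at most one of
them has degree $4$ or more. After multiplication by $D+2$, each asserted identity is
therefore an identity between polynomials in $D$ of degree at most $3$. By Step 1 it
holds for seven values of $D$. So it holds identically.
\end{proof}

\subsection{Denominators}

\begin{lem}
1. If $\Gamma$ has degree $k\leq3$, then $2^ke_\Gamma(-12)\in\ZZ$.

2. If $\Gamma$ is non-empty and has degree $k\leq5$, then
$3^ke_\Gamma(-32)\in2^{5-k}\ZZ$.
\end{lem}

\begin{proof}
We first dispose of two special graphs. The only trivalent graph with at most six
vertices and no cycle of length at most $3$ is $K_{3,3}$. The only one with at most ten
vertices and no cycle of length at most $4$ is the Petersen graph. Each has an
involution which fixes four vertices and reverses the cyclic order at exactly three of
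them. For $K_{3,3}$, exchange two vertices on the same side. For the Petersen graph,
whose vertices are the $2$-element subsets of $\{1,\dots,5\}$, use a transposition. So
both graphs vanish in $\gh$ by the AS relation.

We prove both parts by induction on $k$. By multiplicativity it suffices, for each $k$,
to treat connected graphs. Both parts hold for a circle. Part 1 now follows from Parts
1, 2 and 3 of Proposition 5.

For Part 2, put $v(\Gamma)=3^ke_\Gamma(-32)$. At $D=-32$ we have
$$3^2\cdot\frac{5}{6(D+2)}=-\frac14 .$$
So by Proposition 5, $v(\Gamma)$ is $0$, or $\pm3v(\Gamma')$, or
$\pm\frac32v(\Gamma')$, or
$$\pm\tfrac12v(\Gamma')\pm\tfrac12v(\Gamma'')
\pm\tfrac14v(\Gamma_1)\pm\tfrac14v(\Gamma_2)\pm\tfrac14v(\Gamma_3).$$
By induction, $v(\Gamma')$ and $v(\Gamma'')$ lie in $2^{6-k}\ZZ$, and the
$v(\Gamma_i)$ lie in $2^{7-k}\ZZ$. In every case $v(\Gamma)\in2^{5-k}\ZZ$.
\end{proof}

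\section{The invariants of O'Grady's manifolds}

\subsection{Chern classes which are powers of the dual form}

Let $X$ be a hyperk\"ahler manifold with second Betti number $b_2$. Let $q$ be its
Beauville-Bogomolov form, and let $\bar q\in\hh^4(X,\CC)$ be the class of the dual
form. Scale $\sigma$ so that $q(\sigma,\bar\sigma)=1$. For $k\leq n$ the space
$\hh^{2k}(X,\strc_X)$ is one-dimensional and spanned by $\bar\sigma^k$. So by (F1), the
formula
$$\rw_\Gamma(X,\sigma)=\beta(\Gamma)\,\bar\sigma^{\deg\Gamma}$$
defines a character $\beta$ in degrees at most $n$. This character is used in the same
way in [3] and [4]. In degree $n$, $b_\Gamma(X)$ is a fixed non-zero multiple of
$\beta(\Gamma)$.

\begin{prop}
Let $n=3$ or $n=5$. Suppose that $c_2(X)$ is a non-zero multiple of $\bar q$. If $n=5$,
suppose also that $c_4(X)$ is a multiple of $\bar q^2$. Put $D=-(b_2+2n-2)$. Then for
every graph $\Gamma$ of degree $n$,
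$$b_\Gamma(X)=\pm\frac{2^n\int_Xc_2^n}{D(D+2)\cdots(D+2n-2)}\;e_\Gamma(D),$$
with a sign independent of $\Gamma$.
\end{prop}

\begin{proof}
Multiply the identity in (F3) by $\bar\sigma^{n-k}$ and integrate. This gives
\begin{equation}\label{beta}
\beta(\cl{w_{2k_1}\cdots w_{2k_r}})=\frac{n!}{(n-k)!}\cdot
\frac{\int_X\gamma_{k_1}\cdots\gamma_{k_r}(\sigma\bar\sigma)^{n-k}}
{\int_X(\sigma\bar\sigma)^n}.
\end{equation}

Let $E$ be the linear form on the symmetric algebra of $\hh^2(X,\CC)$ which takes
$\alpha_1\cdots\alpha_{2m}$ to the sum, over all pairings of the factors, of the
products of the $q(\alpha_i,\alpha_j)$. By Fujiki's relation [11], $\int_X$ is a
non-zero multiple of $E$ on products of $2n$ classes of degree $2$. Directly from the
definition,
$$E((\sigma\bar\sigma)^m)=m!,\qquad E(\bar qf)=(b_2+2m)E(f)$$
for $f$ a product of $2m$ classes. Therefore
$$\frac{n!}{(n-k)!}\cdot
\frac{\int_X\bar q^k(\sigma\bar\sigma)^{n-k}}{\int_X(\sigma\bar\sigma)^n}
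=\prod_{i=0}^{k-1}(b_2+2n-2-2i)=(-1)^k\prod_{i=0}^{k-1}(D+2i).$$

We have $\gamma_1=\pm2c_2$, so $\gamma_1=-u\bar q$ for some $u\neq0$. By \eqref{beta},
$\beta$ satisfies \eqref{h1}. If $n=5$, then $\gamma_2=\pm(2c_2^2-4c_4)$ is a multiple
of $\gamma_1^2$, so $\beta$ satisfies \eqref{h2} as well. Lemma 1 now shows that
$\beta(\Gamma)=u^{\deg\Gamma}e_\Gamma(D)$ in degrees at most $n$.

Thus $b_\Gamma(X)=c\,e_\Gamma(D)$ for a constant $c$. To find $c$, evaluate both sides
on $\cl{w_2^n}$. By (F3) the left side is $\pm2^n\int_Xc_2^n$. By \eqref{i1} the right
side is $c\,D(D+2)\cdots(D+2n-2)$.
\end{proof}

\subsection{The two examples}

Beckmann and Song [6] proved that on a manifold of type OG6 or OG10 every Chern class
$c_{2j}$ is a multiple of $\bar q^j$. We also need the following numbers:
$$\text{OG6:}\quad b_2=8,\quad\int_Xc_2^3=30720;$$
$$\text{OG10:}\quad b_2=24,\quad\int_Xc_2^5=127370880 .$$
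The Chern numbers are due to Mongardi, Rapagnetta and Sacc\`a [15] for OG6, and to Cao
and Jiang [16] for OG10. All four numbers can also be found in [6].

\begin{prop}
If $X$ is of type {\rm OG6}, then $b_\Gamma(X)=\pm2^8e_\Gamma(-12)$. If $X$ is of type
{\rm OG10}, then $b_\Gamma(X)=\pm3^5e_\Gamma(-32)$.
\end{prop}

\begin{proof}
Proposition 6 applies, with $D=-12$ and $D=-32$ respectively. It remains to note that
$$2^3\cdot30720=2^8\cdot(12\cdot10\cdot8),$$
$$2^5\cdot127370880=3^5\cdot(32\cdot30\cdot28\cdot26\cdot24).$$
\end{proof}

\subsection*{Remark 2} For OG10, with the sign chosen so that $b_{\Theta^5}>0$, we get
$$b_{\Theta^5}=96^5,\qquad b_{\Theta_5}=7776,\qquad b_{C_5}=-540 .$$
The formula $b_{\Theta^n}=48^nn!\int_X\text{td}^{1/2}$ of Hitchin and Sawon [3] then
gives $\int_X\text{td}^{1/2}=4/15$. This is also the value for $\text{K3}^{[5]}$, as
one expects from the equality of the Riemann-Roch polynomials of the two types (see
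[6]).

\section{Proof of Theorem 1}

\subsection{The two series}

By (F2), we may assume that $X$ is the Hilbert scheme of $n$ points on a projective K3
surface, or the generalized Kummer variety of an abelian surface. Then $X^\tau$ is a
variety of the same kind for every $\tau$. By \eqref{gal} and (F2), $b_\Gamma(X)$ is
fixed by all automorphisms of $\CC$. Hence $b_\Gamma(X)\in\QQ$.

Suppose that $X$ is of type $\text{K3}^{[n]}$, and let $p$ be a prime. Choose a smooth
quartic surface over $\bar{\mathbb F}_p$ and lift its equation to $R_p$. This gives a
smooth projective surface $S$ over $R_p$ with trivial relative canonical bundle. By
Proposition 2 and Part 2 of Theorem 2,
$$b_\Gamma(X)\in\QQ\cap R_p=\ZZ_{(p)} .$$
Since $p$ is arbitrary, $b_\Gamma(X)\in\ZZ$.

Suppose that $X$ is of type $\text{Kum}_n$. By Proposition 3, the rational number
$b_\Gamma(X)/(n+1)$ lies in $\ZZ_{(p)}$ for every $p$. So it is an integer. This proves
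Part 1.

\subsection{O'Grady's manifolds}

Parts 2 and 3 are Proposition 7. The numbers $2^8e_\Gamma(-12)$, for $\Gamma$ of degree
$3$, are integers by Part 1 of Lemma 2. The numbers $3^5e_\Gamma(-32)$, for $\Gamma$ of
degree $5$, are integers by Part 2 of Lemma 2. The proof of Theorem 1 is complete.
\qed

\end{document}
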